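\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\iu}{\mathtt{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hGamma}{\widehat{\Gamma}}
\newcommand{\Zring}{\mathring{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ch}{ch}

\title[Periods from random polytopes]{The Gamma conjecture for Batyrev mirrors:\\
periods from random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

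\begin{document}

\begin{abstract}
We give a short proof of the Gamma conjecture for ambient line bundles on
Batyrev mirror pairs, in the form proved by Abouzaid, Ganatra, Iritani and
Sheridan. Rouch\'e's theorem shows that the period is a polynomial in the
logarithms of the coefficients, up to an exponentially small error. The
polynomial is then read off from the expected volume of a polytope whose facets
are moved at random.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tropicalization without an error term}
\label{sec:noise}

Tropical geometry replaces $-\log(e^{-a_1}+\dots+e^{-a_m})$ by
$\min(a_1,\dots,a_m)$. Abouzaid, Ganatra, Iritani and Sheridan \cite{AGIS}
showed that the zeta values in mirror periods can be assembled from the errors
made in this replacement. Our starting point is that the error disappears when
suitable noise is added to both sides. Let $g,g_1,\dots,g_m$ be independent real
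random variables, each with the law
\begin{equation}
\label{eq:law}
\Pr(g\ge s)=\exp(-e^s).
\end{equation}
Then
\[
g-\log\left(e^{-a_1}+\dots+e^{-a_m}\right)
\qquad\text{and}\qquad
\min(a_1+g_1,\dots,a_m+g_m)
\]
have the same law, since each is at least $s$ with probability
$\exp(-\sum_j e^{s-a_j})$. This is the classical max-stability of the Gumbel
distribution, which is the law of $-g$; see Gumbel \cite{Gumbel}, or Hazan and
Jaakkola \cite{HJ} for its use in computing partition functions. The Gamma
function enters through Euler's integral:
\begin{equation}
\label{eq:mgf}
\E\, e^{yg}=\int_0^\infty r^y e^{-r}\,dr=\Gamma(1+y) \qquad (y>-1).
\end{equation}

We will apply this to the convex body bounded by the positive real locus of a
mirror hypersurface, and to the polytope that is its tropical limit. The single
variable $g$ produces the denominator of the Gamma class of a toric hypersurface,
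and the variables $g_j$, one for each facet, produce the numerator.

\subsection{The Gamma class and earlier proofs}
\label{sec:earlier}

The Gamma class of a complex manifold or orbifold $X$ is
$\hGamma_X=\prod_i\Gamma(1+\delta_i)$, the product being over the Chern roots of
$TX$. (As in \cite{AGIS}, twisted sectors play no role.) Its connection with
periods goes back to Candelas, de la Ossa, Green and Parkes \cite{CdOGP}, Libgober
\cite{Libgober} and Hosono \cite{Hosono}. For Calabi--Yau $X$, the Gamma
conjecture \cite[Conjecture A]{AGIS} predicts that the cycle mirror to a sheaf $E$
has period asymptotic to
$\int_X t^{-\omega}\,\hGamma_X\,(2\pi\iu)^{\deg/2}\ch(E)$, where $\iu=\sqrt{-1}$.

There have been two approaches to the case of Batyrev mirrors \cite{Batyrev}.
Iritani \cite{Iritani:periods} starts from an exact hypergeometric formula for
the oscillatory integrals mirror to a weak Fano toric orbifold
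\cite{Iritani:integral}, and passes to the hypersurface by a Laplace transform.
He gives a short account of the second step, for Fano ambient spaces, in
\cite{Iritani:Laplace}. Aleshkin, Fang and Wang \cite{AFW} reprove the
oscillatory formula for toric Fano orbifolds by Fourier inversion.

The proof in \cite{AGIS} is tropical. It cuts the positive real cycle into
pieces, expresses their periods through a family of local integrals by
inclusion-exclusion, and resums these with Dirichlet's integral. For nontrivial
line bundles it also uses a gradient flow with $C^1$ estimates, and complex
volumes of polytopes. Yamamoto \cite{Yamamoto:periods} corrected a point in the
flow argument and extended the method to other hypersurfaces and forms; see also
\cite{Yamamoto:lifts}.

The proof below needs no hypergeometric series, subdivision of the cycle or flow,
and it treats all line bundles at once. Besides elementary analysis, it uses two
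textbook facts about toric varieties, stated in Section \ref{sec:toric}. It does
not give the higher-order terms found in \cite{Iritani:periods}, nor does it
locate the zeta values on the discriminant of the SYZ fibration, which is a main
aim of \cite{AGIS}.

\subsection{The statement for Batyrev mirrors}
\label{sec:statement}

We keep the hypotheses and most of the notation of \cite[Section 1.3]{AGIS}. Let
$P\cong\Z^{n+1}$ and $Q$ be dual lattices and $\nabla\subset Q_\R$ a reflexive
polytope. Fix a set $V\subset\partial\nabla\cap Q$ that includes its vertices.
For $\xi\in\R^V$ put
\[
\Delta_\xi=\{x\in P_\R:\langle q,x\rangle+\xi_q\ge0\text{ for all }q\in V\}.
\]
Fix $\lambda\in\R_{>0}^V$ which extends to a strictly convex piecewise-linear
function on a simplicial fan $\Sigma_\lambda$ with rays $\R_{\ge0}\,q$, $q\in V$.
Thus $\Delta_\lambda$ is a simple polytope with normal fan $\Sigma_\lambda$ and
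one facet for each $q\in V$. Let $Y$ be the toric orbifold of $\Sigma_\lambda$,
with toric divisors $D_q$. We write
\[
\xi\cdot D=\sum_{q\in V}\xi_qD_q,\qquad \omega_\lambda=\lambda\cdot D,\qquad
\sigma=\sum_{q\in V}D_q,
\]
and let $X\subset Y$ be a quasi-smooth anticanonical hypersurface.

On the mirror side, for $t>0$ and $\theta\in\R^V$, set
\[
f_{t,\theta}(z)=\sum_{q\in V}e^{\iu\theta_q}t^{\lambda_q}z^q,\qquad
\Zring_{t,\theta}=\{f_{t,\theta}=1\}\subset P_{\C^*},\qquad
\Omega_{t,\theta}=\frac{d\log z_0\wedge\dots\wedge d\log z_n}{df_{t,\theta}}.
\]
For small $t$ the positive real locus $C_t^+\subset\Zring_{t,0}$ is a sphere,
which we orient so that $\Omega_{t,0}$ is positive. Let
$C_{t,\theta}\subset\Zring_{t,\theta}$ be its parallel transport along the segment
from $0$ to $\theta$. It lies in the torus, so the compactification of
$\Zring_{t,\theta}$ does not affect its period.

\begin{main}[Gamma conjecture for ambient line bundles, \cite{AGIS}]
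\label{thm:main}
There is $\epsilon>0$ such that, for every $\theta\in\R^V$,
\[
\int_{C_{t,\theta}}\Omega_{t,\theta}
=\int_X t^{-\omega_\lambda}\cdot\hGamma_X\cdot e^{-\iu\,\theta\cdot D}
+O(t^\epsilon)\qquad\text{as }t\to+0.
\]
The estimate is uniform for $\max_q|\theta_q|\le-\delta\log t$, for some
$\delta>0$.
\end{main}

The cases $\theta=0$ and $\theta=2\pi\nu$ with $\nu\in\Z^V$ are the two main
theorems of \cite{AGIS}; they correspond to the sheaves $\cO_X$ and
$\cO_X(-\nu\cdot D)$. The uniformity allows $t$ to tend to $0$ in any fixed
angular sector, because rotating $t$ through an angle $\psi$ amounts to adding
$\psi\lambda$ to $\theta$.

\begin{rmk}
By parallel transport we mean deformation through a continuous family of cycles
in the smooth loci of the hypersurfaces. We will construct such a family. Its
period does not depend on the construction: by Leray's residue formula the period
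is an integral over a tube around the cycle, and the tube can be held fixed under
small changes of the coefficients, so the period is the analytic continuation of
that of $C_t^+$. We do not assume that $-K_Y$ is nef.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:outline}

Put $L=-\log t$, and always take $t$ sufficiently small. The norm $|\cdot|$ on
$\C^V$ is the maximum norm. Implied constants depend only on $V$, $\lambda$ and
auxiliary choices that are independent of $t$. The exponent $\epsilon>0$ may
decrease from one line to the next, so that powers of $L$ are absorbed in
$O(t^\epsilon)$. We write
\[
\one=(1,\dots,1)\in\R^V,\qquad \partial_q=\frac{\partial}{\partial\xi_q},\qquad
\partial=\sum_{q\in V}\partial_q .
\]

We use logarithmic coordinates $z=e^{-x}$, with $x\in P_\C$. For $\xi\in\C^V$ set
\[
F_\xi(x)=\sum_{q\in V}e^{-\langle q,x\rangle-\xi_q},\qquad
H_\xi=\{F_\xi=1\}\subset P_\C,\qquad \Omega_\xi=\frac{dx}{dF_\xi},
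\]
where $dx=dx_0\wedge\dots\wedge dx_n$ is the lattice volume form. For
$\xi=L\lambda-\iu\theta$ these are the pullbacks of $f_{t,\theta}$,
$\Zring_{t,\theta}$ and $\Omega_{t,\theta}$, up to a sign $(-1)^{n+1}$ in the
last, which is absorbed by the orientation of the cycle. For real $\xi$ define
\[
K_\xi=\{x\in P_\R:F_\xi(x)\le1\},\qquad W(\xi)=\vol K_\xi,\qquad
U(\xi)=\vol\Delta_\xi .
\]
Note that $K_\xi\subset\Delta_\xi$, and that $C_t^+$ is the image of the boundary
$\partial K_{L\lambda}$.

\begin{thm}
\label{thm:poly}
For small $\delta>0$, the cycle $\partial K_{L\lambda}$ extends to a smooth
family of cycles in the smooth loci of $H_{L\lambda+u}$, parametrized by
$u\in\C^V$ with $|u|\le\delta L$. The periods $\Pi_t(u)$ of
$\Omega_{L\lambda+u}$ over these cycles have the following properties.
\begin{enumerate}
\item[(a)] There is a real polynomial $R_t$ of degree at most $n$, satisfying
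$R_t(u)=O((L+|u|)^n)$ on $\C^V$, such that
$\Pi_t(u)=R_t(u)+O(t^\epsilon)$ uniformly for $|u|\le\delta L$.
\item[(b)] If $u$ is real, then $\Pi_t(u)=(\partial W)(L\lambda+u)$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{thm:gamma}
All coefficients of the following polynomial in $u$ are $O(t^\epsilon)$:
\[
R_t(u)-\int_X\hGamma_X\cdot e^{(L\lambda+u)\cdot D}.
\]
\end{thm}

Together these give
$\Pi_t(u)=\int_X\hGamma_X\, e^{(L\lambda+u)\cdot D}+O(t^\epsilon)$, uniformly for
complex $u$ with $|u|\le\delta L$. Taking $u=-\iu\theta$ proves Theorem
\ref{thm:main}. Polynomiality is what lets us determine the period using real $u$
alone and then evaluate it at imaginary $u$.

\subsection{Plan}

Section \ref{sec:examples} illustrates the method and is not needed later. We
prove Theorem \ref{thm:poly} in Section \ref{sec:poly} and Theorem
\ref{thm:gamma} in Section \ref{sec:gamma}.

\section{Discussion and examples}
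\label{sec:examples}

\subsection{A rounded triangle}

Take $Y=\mathbb{P}^2$ and put $\tau=\xi_1+\xi_2+\xi_3$. For large $\tau$,
$\Delta_\xi$ is a triangle of area $\tau^2/2$, and $K_\xi$ is the same triangle
with its corners rounded. Suppose we know only that rounding lowers the area by a
constant $c$, up to a small error. Section \ref{sec:noise} suggests that replacing
$\xi$ by $\xi+g\one$ in $K_\xi$ gives the same expected area as moving the three
sides of the triangle by $g_1,g_2,g_3$. That is,
\[
\tfrac12\,\E(\tau+3g)^2-c=\tfrac12\,\E(\tau+g_1+g_2+g_3)^2 .
\]
Hence $c=3\Var(g)=3\zeta(2)$. This agrees with the area
$-\int_0^\infty\log(1-e^{-s})\,ds=\zeta(2)$ lost at each corner.

\subsection{The quintic threefold}

Take $Y=\mathbb{P}^4$ and $\tau=\xi_1+\dots+\xi_5$. The simplex has volume
$\tau^4/24$. With $d=d/d\tau$, averaging over $\tau\mapsto\tau+g_1+\dots+g_5$ acts
on polynomials as $\Gamma(1+d)^5$, while averaging over $\tau\mapsto\tau+5g$ acts
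as $\Gamma(1+5d)$. Since $\partial=5d$, the period should be
\[
\frac{\Gamma(1+d)^5}{\Gamma(1+5d)}\cdot 5d\cdot\frac{\tau^4}{24}
=\frac56\tau^3-50\,\zeta(2)\,\tau+200\,\zeta(3).
\]
The coefficients display the degree $5$, the second Chern number $50$ and the
Euler characteristic $-200$ of the quintic. The formula has the same shape as that
of Pukhlikov and Khovanskii \cite{PK}, which counts lattice points by applying a
Todd operator to the volume polynomial.

\section{Proof of Theorem \ref{thm:poly}}
\label{sec:poly}

At each point of the cycle, the monomials that are not negligible have linearly
independent exponents. A change in their coefficients can therefore be undone by a
translation that is linear in $u$. We patch these translations together, and the
Jacobian of the resulting map will be polynomial in $u$.

\subsection{Tropical setup}
\label{sec:setup}

Take $\delta>0$ so small that $2\delta\le\min_q\lambda_q$ and that
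$\Delta_{\lambda+u}$ has normal fan $\Sigma_\lambda$ for all real $u$ with
$|u|\le\delta$. We will decrease $\delta$ once more below.

Let $\xi=L\lambda+u$ with $u$ real and $|u|\le\delta L$. The function $F_\xi$ is
convex on $P_\R$, and $F_\xi(0)\le|V|t^\delta<1$. So $K_\xi$ is a compact convex
body with $0$ in its interior, and on $\partial K_\xi=H_\xi\cap P_\R$ we have
$dF_\xi(x)\cdot x\ge1-F_\xi(0)>0$. Thus $\partial K_\xi$ is smooth, and radial
projection maps it diffeomorphically to the unit sphere. We give it the boundary
orientation, for which $\Omega_\xi$ is positive.

Put $\beta_q(p)=\langle q,p\rangle+\lambda_q$ and
\[
B_t=L^{-1}\,\partial K_{L\lambda}
=\Big\{p\in P_\R:\sum_{q\in V}t^{\beta_q(p)}=1\Big\}.
\]
This bounds a convex body contained in $\Delta_\lambda$. Its Euclidean area is
therefore at most that of $\partial\Delta_\lambda$, independently of $t$.

The next lemma is a version, linear in $u$, of the phase-shifting function of
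\cite[Section 5.2]{AGIS}, which has precursors in \cite{Abouzaid,FLTZ}.

\begin{lem}
\label{lem:shift}
There are $\kappa>0$ and a smooth map $\phi\colon P_\R\to\Hom(\R^V,P_\R)$ such
that
\[
\langle q,\phi(p)u\rangle=u_q\qquad\text{whenever }p\in\Delta_\lambda
\text{ and }\beta_q(p)<\kappa .
\]
\end{lem}

\begin{proof}
For a vertex $v$ of $\Delta_\lambda$, the set $V_v=\{q:\beta_q(v)=0\}$ is a basis
of $Q_\R$. Define $\phi_v\in\Hom(\R^V,P_\R)$ by
$\langle q,\phi_vu\rangle=u_q$ for $q\in V_v$. The open sets
\[
O_v=\{p\in P_\R:\beta_q(p)>0\text{ for all }q\notin V_v\}
\]
cover $\Delta_\lambda$, since $p\in O_v$ when $v$ is a vertex of the smallest face
containing $p$. Choose smooth functions $\rho_v$ with compact support in $O_v$ and
$\sum_v\rho_v=1$ on $\Delta_\lambda$, and put $\phi=\sum_v\rho_v\phi_v$. By
compactness there is $\kappa>0$ such that $\beta_q\ge\kappa$ on the support of
$\rho_v$ whenever $q\notin V_v$. If $\beta_q(p)<\kappa$, then $q\in V_v$ for every
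$v$ with $\rho_v(p)\ne0$, and the claim follows.
\end{proof}

\subsection{Transporting the cycle}

Extend $\phi(p)$ complex-linearly. For $p\in B_t$, $u\in\C^V$ and $w\in\C$, define
\[
\Phi_u(p)=Lp-\phi(p)u,\qquad N(p)=-\phi(p)\one,\qquad
G(p,u,w)=F_{L\lambda+u}\big(\Phi_{u+w\one}(p)\big).
\]
Note that $\Phi_{u+w\one}(p)=\Phi_u(p)+wN(p)$, and that
\[
G(p,u,w)=\sum_{q\in V}t^{\beta_q(p)}
\exp\big(\langle q,\phi(p)(u+w\one)\rangle-u_q\big).
\]
By Lemma \ref{lem:shift}, a term with $\beta_q(p)<\kappa$ equals
$t^{\beta_q(p)}e^w$. Every other term has modulus at most
$t^\kappa e^{A(|u|+|w|)}$, for a constant $A$ depending only on $V$ and $\phi$.
Decrease $\delta$ so that $A\delta\le\kappa/2$. Since
$\sum_qt^{\beta_q(p)}=1$, we obtain
\begin{equation}
\label{eq:G}
G(p,u,w)=e^w+O(t^{\kappa/2})\qquad
\text{for }p\in B_t,\ |u|\le\delta L,\ |w|\le1 .
\end{equation}

The function $G$ is holomorphic in $w$, and $|e^w-1|\ge|w|/4$ for $|w|\le1$. By
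Rouch\'e's theorem, $G-1$ has exactly one zero $w_*=w_*(p,u)$ in the unit disc.
From \eqref{eq:G} and Cauchy's estimate we get
\begin{equation}
\label{eq:root}
w_*=O(t^{\kappa/2}),\qquad
\frac{\partial G}{\partial w}(p,u,w_*)=1+O(t^{\kappa/2}).
\end{equation}
By the implicit function theorem, $w_*$ is smooth in $(p,u)$. So
\[
\Psi_u\colon B_t\to H_{L\lambda+u},\qquad \Psi_u(p)=\Phi_u(p)+w_*(p,u)N(p)
\]
is a smooth family of cycles. They lie in the smooth loci, because
$dF_{L\lambda+u}(N)=\partial G/\partial w\ne0$ at $\Psi_u(p)$. Uniqueness of the
zero gives $w_*(p,0)=0$, so $\Psi_0$ is the parametrization $p\mapsto Lp$ of
$\partial K_{L\lambda}$. This is the required family, and
$\Pi_t(u)=\int_{B_t}\Psi_u^*\Omega_{L\lambda+u}$.

\subsection{The period is almost a polynomial}

Define a complex-valued $n$-form $\eta_u$ on $B_t$ by
\[
\eta_u(a_1,\dots,a_n)=\det\big(N,\,d\Phi_u(a_1),\dots,d\Phi_u(a_n)\big),
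\qquad\text{and put}\qquad R_t(u)=\int_{B_t}\eta_u .
\]
Since $d\Phi_u(a)=La-(d\phi(a))u$, the form $\eta_u$ is a homogeneous polynomial
of degree $n$ in $(L,u)$. Its coefficients are restrictions of real smooth forms
on $P_\R$ that do not depend on $t$. As $B_t\subset\Delta_\lambda$ has bounded
area, $R_t$ is a real polynomial of degree at most $n$, and
$R_t(u)=O((L+|u|)^n)$.

At the point $\Psi_u(p)$, the form $\Omega_{L\lambda+u}$ is the restriction of
$\iota_Ndx/dF_{L\lambda+u}(N)$. Moreover,
\[
d\Psi_u(a)=d\Phi_{u+w\one}(a)\big|_{w=w_*}+dw_*(a)\,N .
\]
The last term drops out of a determinant whose first column is $N$, so no bound on
$dw_*$ is needed. Using \eqref{eq:root} we find
\[
\Psi_u^*\Omega_{L\lambda+u}
=\left.\frac{\eta_{u+w\one}}{\partial G/\partial w}\right|_{w=w_*}
=\eta_u+O(L^nt^{\kappa/2}).
\]
Integrating over $B_t$ proves part (a).

For part (b), let $u$ be real and put $\xi=L\lambda+u$. Then $G$ commutes with
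complex conjugation in $w$, so its unique zero $w_*$ is real, and $\Psi_u$ maps
$B_t$ to $\partial K_\xi$. This map has degree one, as one sees by composing the
homotopy $\Psi_{su}$, $0\le s\le1$, with radial projection. By the coarea formula
and the identity $F_{\xi+s\one}=e^{-s}F_\xi$,
\[
\Pi_t(u)=\int_{\partial K_\xi}\frac{dx}{dF_\xi}
=\frac{d}{ds}\Big|_{s=0}\vol\{F_\xi\le e^s\}=(\partial W)(\xi).
\]
This proves Theorem \ref{thm:poly}. \qed

\section{Proof of Theorem \ref{thm:gamma}}
\label{sec:gamma}

\subsection{The volume polynomial and the Gamma class}
\label{sec:toric}

We use two standard facts. First, if $\Delta_\xi$ has normal fan
$\Sigma_\lambda$, then
\begin{equation}
\label{eq:volume}
U(\xi)=\cU(\xi),\qquad\text{where}\qquad \cU(\xi)=\int_Ye^{\xi\cdot D}.
\end{equation}
For ample Cartier divisors this is the formula for the degree of a toric variety
\cite[Section 13.4]{CLS}, and it extends to real $\xi$ by homogeneity and
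continuity. Second, the generalized Euler sequence \cite[Section 8.1]{CLS} gives
$\hGamma_Y=\prod_q\Gamma(1+D_q)$. As $X$ has class $\sigma$ and normal bundle
$\cO_X(\sigma)$, its Gamma class is the restriction of
$\prod_q\Gamma(1+D_q)/\Gamma(1+\sigma)$.

A power series in the $\partial_q$ acts on polynomials, and applying $\partial_q$
to $\cU$ multiplies the integrand by $D_q$. Hence
\begin{equation}
\label{eq:operator}
\int_X\hGamma_X\cdot e^{\xi\cdot D}
=\frac{\prod_q\Gamma(1+\partial_q)}{\Gamma(1+\partial)}\,\partial\,\cU(\xi).
\end{equation}

\subsection{Random polytopes}

Let $g$ and $g_q$, $q\in V$, be independent random variables with the law
\eqref{eq:law}, and put $\bg=(g_q)_{q\in V}$. Their tails satisfy
$\Pr(|g|>r)\le2e^{-r}$. By Taylor's formula and \eqref{eq:mgf}, every polynomial
$h$ on $\R^V$ satisfies
\begin{equation}
\label{eq:average}
\E\,h(\xi+g\one)=\Gamma(1+\partial)\,h(\xi),\qquad
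\E\,h(\xi+\bg)=\prod_{q\in V}\Gamma(1+\partial_q)\,h(\xi).
\end{equation}
Also, $K_\xi\subset\Delta_\xi\subset|\xi|\,\Delta_\one$ gives
\begin{equation}
\label{eq:growth}
0\le W(\xi)\le U(\xi)\le|\xi|^{n+1}\,U(\one)\qquad\text{for all }\xi\in\R^V,
\end{equation}
so the expectations below are finite.

\begin{lem}
\label{lem:identity}
For every $\xi\in\R^V$,
\[
\E\,W(\xi+g\one)=\int_{P_\R}e^{-F_\xi(x)}\,dx=\E\,U(\xi+\bg).
\]
\end{lem}

\begin{proof}
Fix $x\in P_\R$. By \eqref{eq:law} and independence,
\begin{align*}
\Pr(x\in K_{\xi+g\one})&=\Pr\big(g\ge\log F_\xi(x)\big)=e^{-F_\xi(x)},\\
\Pr(x\in\Delta_{\xi+\bg})
&=\prod_{q\in V}\Pr\big(g_q\ge-\langle q,x\rangle-\xi_q\big)=e^{-F_\xi(x)}.
\end{align*}
Now integrate over $x$ and apply Tonelli's theorem.
\end{proof}

\begin{rmk}
The middle term is the oscillatory integral mirror to $Y$. The first equality is
the Laplace transform relation exploited in
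\cite{Iritani:periods,Iritani:Laplace}. The second is a real-space counterpart of
the Fourier representation of that integral by a product of Gamma functions
\cite{AFW}; Iritani \cite{Iritani:Fourier} describes such integrals as smoothings
of the Duistermaat--Heckman measure. The advantage of the probabilistic form is
that a tail bound takes the place of contour shifting and convergence of series.
\end{rmk}

\subsection{End of the proof}

Theorem \ref{thm:poly} controls a derivative of $W$, so we apply Lemma
\ref{lem:identity} to a difference. For $u\in\R^V$ set
\begin{align*}
a_t(u)&=W(L\lambda+u+\one)-W(L\lambda+u),\\
b_t(u)&=U(L\lambda+u+\one)-U(L\lambda+u),\\
S_t(u)&=(\partial\,\cU)(L\lambda+u).
\end{align*}
The lemma gives the exact identity
\begin{equation}
\label{eq:exact}
\E\,a_t(u+g\one)=\E\,b_t(u+\bg).
\end{equation}
Let $T$ be the operator $(Th)(u)=\int_0^1h(u+s\one)\,ds$, which acts on
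polynomials as $(e^\partial-1)/\partial$. By Theorem \ref{thm:poly}, and by
\eqref{eq:volume} with our choice of $\delta$,
\begin{equation}
\label{eq:local}
a_t(u)=TR_t(u)+O(t^\epsilon),\qquad b_t(u)=TS_t(u)
\qquad\text{for }|u|\le\delta L-1 .
\end{equation}
On the whole of $\R^V$, the four functions $a_t$, $b_t$, $TR_t$ and $TS_t$ are
$O((L+|u|)^{n+1})$. This follows from \eqref{eq:growth}, Theorem
\ref{thm:poly}(a) and the fact that $\cU$ is a fixed polynomial of degree $n+1$.

Now let $u$ be real with $|u|\le1$. We claim that replacing $a_t$ by $TR_t$ and
$b_t$ by $TS_t$ changes each side of \eqref{eq:exact} by $O(t^\epsilon)$. On the
event $\max(|g|,|\bg|)\le\delta L-2$, we apply \eqref{eq:local}. The complementary
event has probability $O(t^\delta)$, and the four random variables involved have
second moments $O(L^{2n+2})$. By the Cauchy--Schwarz inequality, this event
contributes $O(L^{n+1}t^{\delta/2})$, which proves the claim. Using
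\eqref{eq:average}, we conclude that
\[
T\,\Gamma(1+\partial)\,R_t(u)
=T\prod_{q\in V}\Gamma(1+\partial_q)\,S_t(u)+O(t^\epsilon)
\qquad\text{for real }u\text{ with }|u|\le1 .
\]

Both $R_t$ and $S_t$ lie in the finite-dimensional space of polynomials of degree
at most $n$. On this space, the supremum over the real unit cube is a norm
equivalent to the maximum of the moduli of the coefficients. The operator
$T\,\Gamma(1+\partial)$ is independent of $t$, and it is invertible on this space
because it is a power series in $\partial$ with constant term $1$. Applying its
inverse, we find that
\[
R_t-\frac{\prod_q\Gamma(1+\partial_q)}{\Gamma(1+\partial)}\,S_t
\]
has coefficients $O(t^\epsilon)$. By \eqref{eq:operator}, this is Theorem
\ref{thm:gamma}, and the proof of Theorem \ref{thm:main} is complete. \qed

\end{document}
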